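# The Characteristic Varieties of Complements of Hurwitz Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets occur as the characteristic variety of a Hurwitz curve, answering a question of Suciu.

**Theorem.** *For $r\ge 3$, a subset of $(\mathbb C^*)^r$ is the characteristic variety of a Hurwitz curve with $r$ components if and only if it is Zariski closed, is defined over $\mathbb Q$, contains $1$, and lies in a subgroup $t_1^{d_1}\cdots t_r^{d_r}=1$ with all $d_i>0$.*

For $r=1,2$ exactly one more condition is needed. Every closed subset of $\{t_1t_2t_3=1\}$ that is defined over $\mathbb Q$ and contains $1$ is realized by three smooth Hurwitz quartics meeting in sixteen triple points. For $r\le 3$ we also classify the characteristic varieties of all depths simultaneously. For $r=4$ we exhibit a further, homotopy-theoretic, restriction on them.

## Introduction

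Hurwitz curves are the surfaces in $\mathbb{CP}^2$ which behave like algebraic curves with respect to one pencil of lines. They were introduced by Moishezon [Mo]. With negative nodes allowed, they are the branch curves of symplectic 4-manifolds over $\mathbb{CP}^2$ [AK]. One would like to know which topological properties of algebraic curves persist in this larger class.

We study this for the characteristic variety $\mathcal V_1$, the set of rank one local systems on the affine complement with nonzero first cohomology. For algebraic curves its study goes back to Zariski and Libgober (see [L]). It is then a finite union of torsion translates of subtori [A], [ACM].

Less was known for Hurwitz curves. Kulikov characterized their groups by presentations [Ku1], and described the Alexander polynomials of the irreducible ones [Ku2]. This determines the possible $\mathcal V_1$ for one component. For several components, Suciu [S] showed that $\mathcal V_1$ lies in the subgroup cut out by the degrees. He found an example containing a non-torsion point, and one whose tangent cone at $1$ is not a union of linear spaces. He asked which characteristic varieties occur [S, Question 11.4]. Here is the answer.

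**Theorem.** *A subset $W\subset(\mathbb C^*)^r$ is the characteristic variety of a Hurwitz curve with $r$ components if and only if:*

* *$W$ is Zariski closed, is defined over $\mathbb Q$, and contains $1$;*
* *$W\subset\{t_1^{d_1}\cdots t_r^{d_r}=1\}$ for some positive integers $d_i$;*
* *if $r=2$, then $1$ is an isolated point of $W$;*
* *if $r=1$, then $W$ contains no root of unity of prime power order greater than $1$.*

For $r\ge3$ the degrees and singularities of the curve can be fixed in advance, once $(d_1,\dots,d_r)$ is given. This is impossible for $r=2$.

We also treat the varieties $\mathcal V_k$ of higher depth. For every $r$ we reduce their realization to a problem about modules, and for $r\le3$ we solve that problem explicitly. The following is left open.

**Question.** *For $r\ge4$, is there an explicit list of the sequences $(\mathcal V_1,\mathcal V_2,\dots)$ of Hurwitz curves with $r$ components?*

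For finite complexes it is known that jump loci can be essentially arbitrary [W], and we use the familiar device of prescribing the Fox derivatives of relators. In our setting only conjugation relations are allowed, and a positive product of generating meridians must be central. This is the source of the restrictions. Positivity is dealt with in Lemma 3.2.

The facts we need on Hurwitz curves are quoted in §1, and Alexander modules are introduced in §2. The reduction to modules is in §3. In §4 we build curves of controlled degree, using Kulikov's doubling and Suciu's twisting. The main theorem is proved in §5, and §6 concerns four components.

## §1. Hurwitz curves and their groups

**1.1 Definition.** *Hurwitz curve.*

Fix $p\in\mathbb{CP}^2$. A Hurwitz curve is the image $\bar H\subset\mathbb{CP}^2-\{p\}$ of a closed oriented surface under a smooth map, with the following properties. Away from finitely many points it is embedded and positively transverse to the lines through $p$. Near those points it is complex analytic. Its *components* are the images of the components of the surface. We number them $1,\dots,r$, and call the vector $d$ of their degrees the *multidegree*.

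We remove a generic line through $p$, obtaining $H\subset\mathbb C^2$. The *group of the curve* is $G=\pi_1(\mathbb C^2-H)$. Its abelianization is $\mathbb Z^r$, with a basis given by meridians of the components.

**1.2 Definition.** *Relations of a factorization.*

Let $D$ be a disc and $K\subset D$ a set of $n$ interior points. The braid group $B_n$ acts on $\pi_1(D-K)=F_n=\langle x_1,\dots,x_n\rangle$ and fixes $l=x_1\cdots x_n$. The full twist $\Delta_n^2$ acts as conjugation by $l$.

For a factorization $s$ of the form $\Delta_n^2=b_1\cdots b_k$, let $N(s)\subset F_n$ be the normal subgroup given by the relations $b_j(x)=x$, for all $j$ and all $x\in F_n$.

Being normal, $N(s)$ makes sense at any base point. A factor supported in a subdisc contributes exactly the relations that it imposes on the fundamental group of that punctured subdisc. In particular, a half-twist along an arc identifies the meridians of its two ends, based at an interior point of the arc.

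**1.3 Theorem** (see [Mo], [KK], [Ku1]). *The braid monodromy of a Hurwitz curve of degree $n$ is a factorization $s$ of $\Delta_n^2$. The group of the curve is $F_n/N(s)$, and the $x_i$ are meridians.*

*Conversely, suppose that each factor of a factorization of $\Delta_n^2$ is a positive half-twist or a positive full twist of a subdisc. Then it is the braid monodromy of a Hurwitz curve. A half-twist gives a smooth point of simple tangency with the pencil. A full twist on $m$ strings gives an ordinary $m$-fold point. There are no other singular points.*

It follows that $l$ is central in $G$; for algebraic curves see [Te, Proposition 3.2]. The class of $l$ in $\mathbb Z^r$ is the multidegree.

**1.4 Theorem** (Kulikov [Ku1, §6]). *Let $G$ have generators $\xi_1,\dots,\xi_m$ and finitely many defining relations of the form $w\xi_iw^{-1}=\xi_j$, including those which say that $\xi_1\cdots\xi_m$ is central. Then $G$ is the group of a Hurwitz curve whose meridians are the conjugates of the $\xi_i$.*

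## §2. Alexander modules and characteristic varieties

**2.1 Notation.**

Put $\mathbb T=(\mathbb C^*)^r$ and $\Lambda=\mathbb Z[t_1^{\pm1},\dots,t_r^{\pm1}]$, and let $I\subset\Lambda$ be the ideal of the point $1\in\mathbb T$.

A subset of $\mathbb T$ is called *closed* if it is the zero set of an ideal of $\Lambda$, that is, if it is Zariski closed and defined over $\mathbb Q$.

A vector $d\in\mathbb Z^r$ is *positive* if all $d_i>0$. We write $t^d=\prod t_i^{d_i}$ and $T_d=\{t^d=1\}\subset \mathbb T$.

For $\rho\in\mathbb T$ and a $\Lambda$-module $M$, we write $M_\rho=M\otimes_\Lambda\mathbb C_\rho$. Commutators are $[g,h]=ghg^{-1}h^{-1}$.

**2.2 Definition.** *Alexander module.*

Let $g\mapsto\bar g$ be an epimorphism from a group $G$ onto the group $\mathbb Z^r$ of monomials, with kernel $G_0$. The $\Lambda$-module $A(G)$ has generators $\delta g$ for $g\in G$, and relations $\delta(gh)=\delta g+\bar g\,\delta h$. Define $\partial:A(G)\to I$ by $\partial(\delta g)=\bar g-1$.

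We use the following standard facts (see [C]).

* There is a natural exact sequence $0\to G_0/G_0'\to A(G)\to I\to0$.
* $A(G)/IA(G)=G/G'$.
* Given a presentation of $G$, the module $A(G)$ is the free module on the generators, modulo the elements $\delta R$ for the relators $R$.

**2.3 Definition.** *Characteristic varieties.*

For the group $G$ of a Hurwitz curve, put
$$\mathcal V_k=\{\rho\in\mathbb T:\ \dim H^1(G,\mathbb C_\rho)\ge k\}.$$
*The* characteristic variety is $\mathcal V_1$.

We have $1\in\mathcal V_k$ exactly when $k\le r$. The space of cocycles with values in $\mathbb C_\rho$ is dual to $A(G)_\rho$. Hence
$$\dim H^1(G,\mathbb C_\rho)=\dim A(G)_\rho-1\qquad(\rho\ne1).$$

**2.4 Definition.** *Admissible module.*

Let $A$ be a finitely generated $\Lambda$-module with an epimorphism $\partial:A\to I$, and let $d$ be positive. We call $A$ *admissible of degree $d$* if:

1. $\partial$ induces an isomorphism $A/IA\to I/I^2$;
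2. there is $c\in A$ such that $(t^d-1)\,a=\partial(a)\,c$ for all $a\in A$.

Applying $\partial$ to (2) gives $\partial c=t^d-1$. For $k\ge1$ we put
$$W_k(A)=\{\rho\neq1:\ \dim A_\rho\ge k+1\}.$$

**2.5 Claim.** *If $G$ is the group of a Hurwitz curve of multidegree $d$, then $A(G)$ is admissible of degree $d$, and $\mathcal V_k-\{1\}=W_k(A(G))$.*

*Proof.* Condition (1) says that $G/G'=\mathbb Z^r$. For (2), take $c=\delta l$ and expand $\delta(lg)=\delta(gl)$. The last assertion is the formula in 2.3. ∎

## §3. General results on admissible modules

We first derive restrictions on the sets $W_k(A)$. We then show that every admissible module has the same sets $W_k$ as some Hurwitz curve.

**3.1 Proposition.** *If $A$ is admissible, the sets $W_k=W_k(A)$ satisfy the following conditions.*

* **(C1)** *$W_1\supset W_2\supset\cdots$, each $W_k\cup\{1\}$ is closed, and $W_k=\emptyset$ for large $k$.*
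* **(C2)** *$W_1\subset T_d$ for some positive $d$.*
* **(C3)** *If $r\ge2$, some $g\in\Lambda$ with $g(1)\ne0$ vanishes on $W_{r-1}$.*
* **(C4)** *Some $f\in\Lambda$ with $f(1)=1$ vanishes on $W_r$.*

*In (C2) one may take for $d$ the degree of $A$.*

*Proof.* Condition (C1) follows by taking minors of a presentation matrix. If $\rho\notin T_d$, then 2.4(2) shows that $c$ spans $A_\rho$. This gives (C2). The same identity shows that
$$c=0\ \text{ in }A_\rho\qquad\text{for }\rho\in T_d-\{1\}.\tag{3.a}$$

Choose $a_i\in A$ with $\partial a_i=t_i-1$. They generate $A/IA$. By Nakayama's lemma there is $f\in1+I$ with $fA\subset\sum\Lambda a_i$. Where $f(\rho)\ne0$ the $a_i$ span $A_\rho$, so $\dim A_\rho\le r$. This gives (C4).

Now write
$$fc=\sum c_ia_i,\qquad c_i\in\Lambda.\tag{3.b}$$
Applying $\partial$ and reducing modulo $I^2$ gives $c_i(1)=d_i$.

Let $r\ge2$ and $\rho\in W_{r-1}$, and suppose $f(\rho)\ne0$. Then the $a_i$ form a basis of $A_\rho$. By (C2), (3.a) and (3.b), all $c_i(\rho)$ vanish. So $g=fc_1$ satisfies (C3), with $g(1)=d_1$. ∎

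To go in the other direction, we attach a solvable group to an admissible module $A$:
$$Q=\{(a,u):\ a\in A,\ u\text{ a monomial},\ \partial a=u-1\},\qquad (a,u)(a',u')=(a+ua',uu').$$
It is an extension of $\mathbb Z^r$ by the module $B=\ker\partial$. So it is metabelian, and it is finitely generated because $\Lambda$ is Noetherian.

The map $A(Q)\to A$ given by $\delta(a,u)\mapsto a$ is an isomorphism, by the exact sequence in 2.2. By 2.4(1) it follows that $Q/Q'=\mathbb Z^r$, so $Q'=B$. By 2.4(2) the element $z=(c,t^d)$ is central.

Put $y_i=(a_i,t_i)$, with $a_i$ as above. We call the conjugates of $y_i$ the *meridians of color $i$*. The quotient of $Q$ by all meridians is perfect and solvable, hence trivial. So the meridians generate $Q$.

**3.2 Lemma.** *For every $e\in B$ there is $N\ge1$ such that $z^Ne$ is a product of meridians, without inverses.*

*Proof.* Consider a product of meridians in which every color occurs. Conjugating one factor of color $i$ by $b\in B$ multiplies the product by the element $u(1-t_i)b$ of $B$, where $u$ is a monomial independent of $b$. In this way the product can be multiplied by any element of $IB$. Every color occurs in a product of multidegree $Nd$. It is therefore enough to prove the lemma in $Q/IB$.

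In this group $B/IB$ is central and equals the commutator subgroup. It is generated by the $[y_i,y_j]$. For $r=1$ it is trivial, and $z=y_1^{d_1}$. So assume $r\ge2$.

For a positive word $w$ in the $y_i$, let $w^*$ be the reversed word. The element $ww^*$ depends only on the multidegree of $w$. Indeed, exchanging two adjacent letters multiplies $w$ and $w^*$ by mutually inverse central elements.

Take $v=y_1^{d_1}\cdots y_r^{d_r}$. Both $v$ and $v^*$ lie in $z\cdot B/IB$, so they are central. Write $vv^*=z^2e_0$ with $e_0\in B/IB$. Comparing with the word $v^M$, we get
$$ww^*=z^{2M}e_0^M\qquad\text{for every positive word $w$ of multidegree }Md.$$

Fix $i\neq j$, and choose such a $w$ containing the subword $y_j^My_i^M$. This subword can be changed into $y_i^My_j^M$ by $M^2$ exchanges of adjacent letters, each of which multiplies it by $[y_i,y_j]$. Make only some of these exchanges, and leave $w^*$ as it was. The roles of $i$ and $j$ can be reversed. Hence
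$$z^{2M}e_0^M[y_i,y_j]^k$$
is a positive word whenever $|k|\le M^2$.

Multiplying over the $p=\binom r2$ pairs $i<j$, we see that
$$z^{2Mp}\,e_0^{Mp}\prod_{i<j}[y_i,y_j]^{k_{ij}}$$
is a positive word whenever all $|k_{ij}|\le M^2$. Finally, $e\,e_0^{-Mp}$ is a product of powers of the $[y_i,y_j]$ with exponents $O(M)$. So for large $M$ we may take $N=2Mp$. ∎

**3.3 Proposition.** *For every admissible module $A$ there are a Hurwitz curve with $r$ components and group $G$, and an epimorphism $A(G)\to A$ whose kernel is annihilated by $I$. In particular, $\mathcal V_k-\{1\}=W_k(A)$ for all $k$.*

*Proof.* Choose a finite list of meridians which generates $Q$. Append meridians until the multidegree of the product is a multiple $Ld$ of $d$. The product is then $z^Le^{-1}$ for some $e\in B$. By Lemma 3.2 we can extend the list to meridians $\eta_1,\dots,\eta_m$ whose product is a power of $z$, and so is central.

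Let $G_\infty$ have generators $\xi_1,\dots,\xi_m$, and all relations $w\xi_iw^{-1}=\xi_j$ that hold in $Q$ under $\xi_i\mapsto\eta_i$. Generators of the same color are conjugate in $G_\infty$. Hence $G_\infty\to Q$ induces an isomorphism of abelianizations.

If a word $w$ is trivial in $Q$, then $w\xi_iw^{-1}=\xi_i$ is among the relations for every $i$. Thus the kernel of $G_\infty\to Q$ is central. By 2.2, the kernel of $A(G_\infty)\to A(Q)=A$ is the image of this central subgroup in $G_\infty'/G_\infty''$. So it is annihilated by $I$.

We now retain finitely many of the relations:

* those saying that $\xi_1\cdots\xi_m$ is central;
* one conjugacy relation for each pair of generators of the same color;
* enough further relations to generate the relation submodule of $\Lambda^m$, which is possible since $\Lambda$ is Noetherian.

The resulting group $G$ has abelianization $\mathbb Z^r$ and satisfies $A(G)=A(G_\infty)$. By Theorem 1.4 it is the group of a Hurwitz curve, whose components correspond to the colors.

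A module annihilated by $I$ has zero fibre at every $\rho\ne1$. This gives the last assertion. ∎

## §4. Curves with prescribed degrees and singularities

Proposition 3.3 gives no control on the curve, so we add an explicit construction. Claim 4.1 is a form of Kulikov's doubling [Ku1], and Claim 4.2 iterates Suciu's twisted doubling [S]. We include proofs of the forms we need.

**4.1 Claim.** *There is an identification $F_{2n}=F_n*F_n$, with generators $x_i^+$ and $x_i^-$, having the following property. For any factorizations $s_1,\dots,s_4$ of $\Delta_n^2$ there is a factorization $s$ of $\Delta_{2n}^2$ such that:*

1. *$s$ consists of $2n$ half-twists and one copy of each $s_j$, placed in a subdisc;*
2. *$N(s)$ is the preimage of $N(s_1)N(s_2)N(s_3)N(s_4)$ under the map $x_i^\pm\mapsto x_i$.*

*Proof.* Place $K$ in a small disc $D_0\subset D-\{0\}$. Join $0$ to the points of $K$ by arcs $\gamma_1,\dots,\gamma_n$ which run side by side to $D_0$ and define the basis $x_1,\dots,x_n$ there. Write $H(\gamma)$ for the half-twist along $\gamma$.

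Regard $0$ as an additional marked point. The full twist of $D$ is the full twist of $D_0$ composed with the motion of $0$ around $D_0$. This motion is the product of the $H(\gamma_i)^2$, taken in the appropriate order.

Lift to the double cover of $D$ branched at $0$, using the lifts which fix the boundary.

* The square of the full twist of $D$ lifts to $\Delta_{2n}^2$.
* The braid $H(\gamma_i)^2$ lifts to the half-twist $H_i$ along the preimage of $\gamma_i$.
* The full twist of $D_0$ lifts to $\Delta_+^2\Delta_-^2$, the product of the full twists of the two discs $D_\pm$ over $D_0$.

Thus
$$\Delta_{2n}^2=\Big(\prod_i H_i\cdot\Delta_+^2\Delta_-^2\Big)^2 .$$
Substitute $s_1,\dots,s_4$ for the four full twists on the right.

Take the ramification point as base point, and let $x_i^\pm$ be the two lifts of $x_i$. The half-twist $H_i$ imposes $x_i^+=x_i^-$. Each $s_j$ imposes its own relations on the $x_i^+$ or on the $x_i^-$. ∎

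**4.2 Claim.** *Let $n\ge2$, let $\beta_1,\dots,\beta_k\in B_n$, and let $4^q>k$. Then*
$$\langle x_1,\dots,x_n\mid l\text{ central},\ \beta_j(x_i)=x_i\text{ for all }i,j\rangle$$
*is the group of a Hurwitz curve of degree $2^{q+1}n$, whose singularities are $4^{q+1}$ ordinary $n$-fold points. The punctures of a generic line of the pencil have as meridians $2^{q+1}$ conjugates of each $x_i$.*

*Proof.* Apply Claim 4.1 to four copies of the one-term factorization $\Delta_n^2$, and call the result $s$. Its relations say that $x_i^+=x_i^-$ and that $x_1^-\cdots x_n^-$ commutes with each $x_i^-$.

For $\beta\in B_n$, let $s_\beta$ be obtained from $s$ by conjugating all factors by the copy of $\beta$ supported in $D_+$. It is again a factorization of the central element $\Delta_{2n}^2$. Its relations say that $\beta(x_i^+)=x_i^-$, together with the same commutation relations.

So the relations of $s,s_{\beta_1},\dots,s_{\beta_k}$ together present the required group. Pad this list with copies of $s$ until it has $4^q$ members. Then combine its members four at a time by Claim 4.1, in $q$ rounds, and apply Theorem 1.3. ∎

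The next observation lets a single braid impose relations of any length.

**4.3 Claim.** *Every inner automorphism of $\Pi=\langle x_1,\dots,x_n\mid l\text{ central}\rangle$ is induced by a pure braid.*

*Proof.* Since $B_n$ fixes $l$, it acts on $\Pi$. The full twist on the strings $2,\dots,n$ fixes $x_1$ and conjugates the other generators by $x_2\cdots x_n=x_1^{-1}l$. On $\Pi$ it therefore acts as conjugation by $x_1^{-1}$. Conjugating this pure braid by a braid which carries $x_1$ to $x_i$, we obtain conjugation by $x_i^{-1}$. These automorphisms generate all inner ones. ∎

**4.4 Proposition.** *Let $r\ge2$, let $d$ be positive, and put $n=\sum d_i$. Let $w_1,\dots,w_p$ be any words in $y_1,\dots,y_r$, and let $4^q>n-r+p$. Then*
$$\langle y_1,\dots,y_r\mid y_1^{d_1}\cdots y_r^{d_r},\,w_1,\dots,w_p\text{ central}\rangle$$
*is the group of a Hurwitz curve of multidegree $2^{q+1}d$, with meridians $y_i$. Its singularities are $4^{q+1}$ ordinary $n$-fold points.*

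*Proof.* Divide $x_1,\dots,x_n$ into consecutive blocks of lengths $d_1,\dots,d_r$. The standard generator $\sigma_j\in B_n$ imposes $x_j=x_{j+1}$. So $n-r$ such braids identify the members of the $i$-th block, for each $i$, with a single element $y_i$.

By Claim 4.3 there is a braid which acts on $\Pi$ as conjugation by a lift of $w_j$. It imposes exactly the centrality of $w_j$. Apply Claim 4.2 to these $n-r+p$ braids. ∎

## §5. The main result

**5.0 Theorem.**

**(i)** *A set $W\subset\mathbb T$ is the characteristic variety of a Hurwitz curve with $r$ components if and only if it is closed, $1\in W\subset T_d$ for some positive $d$, and in addition:*

* *for $r=2$, the point $1$ is isolated in $W$;*
* *for $r=1$, no element of $W-\{1\}$ has prime power order.*

**(ii)** *Let $r\le3$. A sequence $W_1,W_2,\dots$ of subsets of $\mathbb T-\{1\}$ is the sequence $\mathcal V_k-\{1\}$ of a Hurwitz curve with $r$ components if and only if it satisfies (C1)–(C4). For $r\ge4$ these conditions are necessary, and they are sufficient when $W_1=\dots=W_{r-2}$.*

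**(iii)** *Let $r\ge3$, let $d$ be positive, and put $n=\sum d_i$. Suppose that $4^q>n-r+(r+1)\binom r2$. Then every closed $W$ with $1\in W\subset T_d$ is the characteristic variety of a Hurwitz curve of multidegree $2^{q+1}d$ whose singularities are $4^{q+1}$ ordinary $n$-fold points.*

*For $d=(1,1,1)$ one may take $q=1$. The curve then consists of three smooth quartics meeting in sixteen ordinary triple points.*

*Proof.* We begin with some linear algebra. We then prove (ii), deduce (i), and finish with (iii).

Let $u_1,\dots,u_r$ be a basis of the group of monomials. Let $P$ be the free $\Lambda$-module with basis $e_1,\dots,e_r$, and define $\partial:P\to I$ by $\partial e_j=u_j-1$. This map is onto and induces $P/IP\cong I/I^2$. Hence $P_0=\ker\partial$ is contained in $IP$. Put
$$\kappa_{ij}=(u_i-1)e_j-(u_j-1)e_i\in P_0 .$$
For $x\in P$ consider the submodule
$$R(x)=\{\partial(x)\,a-\partial(a)\,x:\ a\in P\}\subset P_0 .$$

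**5.1 Claim.** *Let $\rho\ne1$.*

1. *The image of $P_0$ in $P_\rho=\mathbb C^r$ is a hyperplane, spanned by the $\kappa_{ij}(\rho)$.*
2. *If $\partial x$ vanishes at $\rho$, then the image of $R(x)$ in $P_\rho$ is $\mathbb C\,x(\rho)$.*

*Proof.* Choose $i$ with $u_i(\rho)\ne1$. The image of $P_0$ lies in the kernel of the nonzero functional $\partial_\rho$. The $r-1$ vectors $\kappa_{ij}(\rho)$ with $j\ne i$ are independent. This gives (1). Assertion (2) holds because $\partial_\rho\neq0$. ∎ *for Claim 5.1*

Necessity in (ii) follows from Claim 2.5 and Proposition 3.1.

For sufficiency, let $(W_k)$ satisfy (C1)–(C4), with $W_1=\dots=W_{r-2}$ if $r\ge4$. By Proposition 3.3 it is enough to find an admissible module $A$ with $W_k(A)=W_k$ for all $k$. We first arrange this for $k<r$.

**5.2 Claim.** *For some $N\ge1$ there is an admissible module $A_0$ of degree $Nd$ such that $W_k(A_0)=W_k$ for $k<r$, and $W_k(A_0)=\emptyset$ for $k\ge r$.*

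*Proof.* For $r=1$ take $A_0=I$. Let $r\ge2$.

Write $d=md'$ with $d'$ primitive, and choose the basis of monomials so that $u_1=t^{d'}$. Put
$$c_0=(1+u_1+\dots+u_1^{m-1})\,e_1+(u_1-1)\,\kappa_{12}.$$
Then $\partial c_0=t^d-1$. Moreover $c_0(\rho)\neq0$ for every $\rho$. Indeed, if $u_1(\rho)=1$ then $c_0(\rho)=me_1$, and otherwise its $e_2$-coefficient is nonzero.

Let $J$ be the ideal of $W_1\cup\{1\}$, and $J'$ the ideal of $W_{r-1}$. By (C1) and (C3), the zero set of $J'$ is exactly $W_{r-1}$, and there is $g\in J'$ with $N=g(1)>0$.

Put $\nu=1+t^d+\dots+t^{(N-1)d}$. Since $\nu-g\in I$, there is $e\in P$ with $\partial e=\nu-g$. Define
$$c=g\,c_0+(t^d-1)\,e,\qquad\text{so that}\qquad\partial c=(t^d-1)\nu=t^{Nd}-1,$$
and
$$A_0=P\big/\big(JP_0+J'R(c_0)+R(c)\big).$$

All the relations lie in $P_0\subset IP$. So $\partial$ descends to $A_0$, and 2.4(1) holds. The relations $R(c)$ give 2.4(2) in degree $Nd$.

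We compute the fibres at $\rho\ne1$ using Claim 5.1. If $\rho\notin W_1$, the relations span a hyperplane. If $\rho\in W_1$, then $JP_0$ maps to zero and $\rho\in T_d$. In that case $R(c_0)$ maps onto $\mathbb Cc_0(\rho)$, and $R(c)$ maps onto $\mathbb C\,g(\rho)c_0(\rho)$. So the relations span a line if $\rho\notin W_{r-1}$, and they vanish if $\rho\in W_{r-1}$. Hence
$$\dim (A_0)_\rho-1=\begin{cases}0,&\rho\notin W_1,\\ r-2,&\rho\in W_1-W_{r-1},\\ r-1,&\rho\in W_{r-1}.\end{cases}$$
This is the assertion. ∎ *for Claim 5.2*

For $k\ge r$, let $J_k$ be the ideal of $W_k$. By (C1) and (C4) its zero set is $W_k$, and $J_k+I=\Lambda$. By (C2) it contains $t^{Nd}-1$. Put
$$A=A_0\oplus\bigoplus_{k\ge r}\Lambda/J_k,$$
with $\partial=0$ on the new summands. Only finitely many of them are nonzero. The properties of the $J_k$ just listed show that $A$ is admissible of degree $Nd$, and that $W_k(A)=W_k$ for every $k$. This proves (ii).

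**5.3 Claim.** *Assertion (i) holds.*

*Proof.* For $r\ge3$, necessity follows from (C1) and (C2). For sufficiency, apply (ii) with $W_1=\dots=W_{r-2}=W-\{1\}$ and $W_k=\emptyset$ for $k\ge r-1$.

For $r\le2$ we use $W_1=W-\{1\}$ and $W_k=\emptyset$ for $k\ge2$. It remains to identify the extra condition in (i) with the condition that Proposition 3.1 imposes on $W_1$.

For $r=2$ that condition is (C3). It says exactly that the rational point $1$ is isolated in the closed set $W$.

For $r=1$ it is (C4). Here $W_1$ is the zero set of a product $\Phi$ of distinct cyclotomic polynomials $\Phi_m$ with $m>1$. Since $\Phi$ is monic, (C4) is equivalent to $\Phi(1)=\pm1$. Now $\Phi_m(1)=p$ if $m$ is a power of a prime $p$, and $\Phi_m(1)=1$ otherwise. This recovers the condition of [Ku2]. ∎ *for Claim 5.3*

**5.4 Claim.** *Assertion (iii) holds.*

*Proof.* Let $F$ be the free group on $y_1,\dots,y_r$. Take $u_i=t_i$. Then $P=A(F)$, with $e_i=\delta y_i$ and $\delta[y_i,y_j]=\kappa_{ij}$. By 2.2, every element of $P_0$ is $\delta w$ for some $w\in F'$. Declaring a word $w$ central imposes on $P$ exactly the relations $R(\delta w)$.

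By Kronecker's theorem, a closed subset of an affine $\mathbb Q$-variety of dimension $m$ is the zero set of $m+1$ functions. So $W$ is the zero set of some $f_0,\dots,f_r\in\Lambda$. For $i<j$ and $0\le k\le r$, choose $w_{ijk}\in F'$ with $\delta w_{ijk}=f_k\kappa_{ij}$.

Proposition 4.4, applied to these words, gives a curve with the stated multidegree and singularities. Its Alexander module is
$$A=P\Big/\Big(R(c)+\sum R(f_k\kappa_{ij})\Big),\qquad c=\delta(y_1^{d_1}\cdots y_r^{d_r}).$$
We apply Claim 5.1. If $\rho\notin W$, the relations span a hyperplane, so $\dim A_\rho=1$. If $\rho\in W-\{1\}$, they span $\mathbb Cc(\rho)$, so $\dim A_\rho\ge r-1\ge2$. Thus $\mathcal V_1=W$.

Now let $d=(1,1,1)$. Then $(t_1,t_2)$ are coordinates on $T_d$, and $W$ is cut out in $T_d$ by three Laurent polynomials $f_0,f_1,f_2$. We use only three words, with $\delta w_k=f_k\kappa_{12}$. Since $n=r$, we may take $q=1$.

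At a point $\rho\in T_d-\{1\}$ the vectors
$$c=e_1+t_1e_2+t_1t_2e_3,\qquad \kappa_{12}=(1-t_2)e_1+(t_1-1)e_2$$
are independent. So $\dim A_\rho=2$ if $\rho\in W$, and $\dim A_\rho=1$ otherwise. Outside $T_d$ the relations $R(c)$ alone give $\dim A_\rho=1$. Again $\mathcal V_1=W$.

The curve has multidegree $(4,4,4)$ and sixteen triple points. In the construction of §4, the three meridians at each triple point have three different colors. So each component has one branch there, and all three components are smooth. ∎ *for Claim 5.4*

This completes the proof. ∎ *for Theorem 5.0*

**5.5 Remark.** Assertion (iii) has no analogue for $r=2$. For an integer $m\ge3$, the set
$$\{(1,1),\ (m,m^{-1})\}\subset T_{(1,1)}$$
is a characteristic variety by (i). Let $(d_1,d_2)$ be the multidegree of any curve realizing it. The proof of Proposition 3.1 gives $g\in\Lambda$ with $g(m,m^{-1})=0$ and $g(1,1)=d_1$. Reducing modulo $m-1$ in $\mathbb Z[1/m]$, we find that $m-1$ divides $d_1$. So the degrees are unbounded as $m$ varies.

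## §6. Curves with four components

For $r=4$, conditions (C1)–(C4) no longer suffice. They are satisfied by $W_1=T_{(1,1,1,1)}-\{1\}$ and $W_k=\emptyset$ for $k\ge2$, but this sequence is excluded by the following result.

**6.1 Proposition.** *Consider a Hurwitz curve with four components. If $\mathcal V_1$ contains a three-dimensional subtorus $T$, then $1$ is not an isolated point of $\mathcal V_2$.*

*Proof.* By (C2), $T$ is the identity component of $T_d$, where $d$ is the multidegree. We use the notation of the proof of Proposition 3.1, with $A=A(G)$.

On a small neighborhood $U$ of $1$ in $T$, the functions $f$ and $c_1$ do not vanish. So the spaces
$$E_\rho=\Big\{\zeta\in\mathbb C^4:\ \sum c_i(\rho)\zeta_i=0\Big\}$$
form a vector bundle of rank three over $U$. Evaluation on the $a_i$ embeds $Z_\rho=\operatorname{Hom}_\Lambda(A,\mathbb C_\rho)$ in $\mathbb C^4$. For $\rho\in U-\{1\}$ we have $Z_\rho\subset E_\rho$, by (3.a) and (3.b).

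The functional $\partial_\rho$ gives the vector $v(\rho)=(\rho_1-1,\dots,\rho_4-1)\in Z_\rho$. Since $c_i(1)=d_i$, the fibre $E_1$ is the tangent space of $T$ at $1$, and the derivative of $v$ there is the identity. After trivializing $E$, we may therefore use $v$ as a local coordinate on $U$, with values in $\mathbb C^3$.

Suppose that $1$ is isolated in $\mathcal V_2$. On a small sphere $S^5=\{|v|=\varepsilon\}$, the spaces $Z_\rho$ then have constant dimension two, so they form a vector bundle. The orthogonal complement of $v$ in this bundle is a complex line bundle. It is trivial, because $H^2(S^5,\mathbb Z)=0$.

A unit section of it assigns continuously to each unit vector of $\mathbb C^3$ a unit vector orthogonal to it. This gives a section of the bundle $SU(3)\to S^5$, whose fibre is $S^3$. It would follow that $\pi_4(S^3)=\mathbb Z/2$ injects into $\pi_4(SU(3))=0$, a contradiction. ∎
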